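\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\ln}{\mathord{\sim}}
\newcommand{\rn}{\mathord{-}}
\newcommand{\ld}{\mathord{\backslash}}
\newcommand{\rd}{\mathord{/}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Ind}{Ind}

\title{Kites and the covers of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06D35; Secondary 06F15, 08B15}
\keywords{Pseudo BL-algebra, GBL-algebra, pseudo MV-algebra, $\ell$-group, kite, dense element, covering variety}

\begin{document}

\begin{abstract}
We prove that every pseudo BL-algebra, taken modulo its dense elements, is a subdirect product of pseudo MV-algebras and subalgebras of kites. From this we obtain the complete list of covers of the variety of Boolean algebras outside pseudo MV-algebras. The covers inside pseudo MV-algebras are classified in terms of those generated by chains, and continuum many of them turn out to be non-representable. All results hold for bounded GBL-algebras.
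\end{abstract}

\maketitle

\section{Introduction}

Boolean algebras form the least nontrivial variety $\mathsf{BA}$ of pseudo BL-algebras, and its covers correspond to the maximal non-classical fuzzy logics in this setting. Among MV-algebras the covers were found by Komori \cite{Kom}. G\"odel logic and product logic give one more each. Jipsen and Montagna \cite{JM} constructed a noncommutative cover, whose generator later served to show that a pseudo BL-algebra need not be good \cite{DGK}. Dvure\v censkij and Kowalski \cite{DK} extended that construction to \emph{kites}. They classified the subdirectly irreducible kites and proved that the kites $K^{0,1}_{n+1,n}(\Z)$ generate pairwise distinct covers of $\mathsf{BA}$.

We prove that this family is complete: apart from it and the three-element G\"odel chain, nothing generates a cover outside pseudo MV-algebras (Theorem~\ref{outside}). The reason is a structure theorem for arbitrary pseudo BL-algebras. The dense elements form a normal filter, and every subdirectly irreducible factor of the quotient is a pseudo MV-algebra, a finite-dimensional kite, or a large subalgebra of a kite of dimension $\omega$ (Theorems~\ref{dense} and~\ref{structure}). Results of this Glivenko type were known for BL-algebras \cite{CT} and for good pseudo BL-algebras \cite{RS}, where the quotient is always a pseudo MV-algebra.

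Inside pseudo MV-algebras, Holland \cite{Hol} found continuum many covers. Darnel and Holland described the solvable ones \cite{DH1} and constructed continuum many others \cite{DH2}. As far as we know, all these are generated by chains. We show that every cover not generated by a chain comes from a unique chain-generated cover and a unique dimension $k\geq2$ by a twisted kite construction, and we determine which dimensions are admissible (Theorem~\ref{minimal}). Each dimension occurs continuum many times. This contrasts with the theorem of Gurchenkov--Kopytov and Reilly that the only non-representable covers of Abelian $\ell$-groups are the countably many Scrimger varieties (see \cite{Dar2}). Here we build on the description of perfect pseudo MV-algebras by $\ell$-groups with an automorphism, due to Botur and Kowalski \cite{BK}. We do not list the covers generated by linearly ordered pseudo MV-algebras; they enter the classification as parameters.

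Section 2 fixes notation. Section 3 deals with dense elements, and Section 4 with the structure theorem. Section 5 finds the covers outside pseudo MV-algebras. Twisted kites are studied in Section 6, and examples are built in Section 7. Section 8 assembles the classification of all covers, Theorem~\ref{main}.

\section{Basic notions and notation}

Our references are \cite{GJKO} for residuated lattices and \cite{Dar} for $\ell$-groups. A \emph{bounded GBL-algebra} is a residuated lattice with greatest element the unit $1$ and least element a constant $0$, satisfying
$$x(x\ld y)=x\wedge y=(y\rd x)x.$$
It is a \emph{pseudo BL-algebra} if $x\ld y\vee y\ld x=1=y\rd x\vee x\rd y$. We put $\ln x=x\ld0$ and $\rn x=0\rd x$; negations bind most strongly. An algebra is \emph{good} if $\rn\ln x=\ln\rn x$. The pseudo BL-algebras with $\rn\ln x=x=\ln\rn x$ form the variety $\mathsf{psMV}$ of \emph{pseudo MV-algebras}. A \emph{cover} always means a cover of $\mathsf{BA}$ among varieties of bounded GBL-algebras.

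Reversing multiplication interchanges $\ld$ with $\rd$ and $\ln$ with $\rn$, so every statement has a \emph{mirror image}. We use the following facts and their mirror images freely. The lattice reduct is distributive, idempotents are central (see \cite{JM}), and
$$\ln(xy)=y\ld\ln x,\quad x\ld(y\rd z)=(x\ld y)\rd z,\quad x\leq\rn\ln x,\quad \ln\rn\ln x=\ln x.$$
If $wy=y$ and $x\leq y$, then $wx=x$, since $x=y(y\ld x)$. Write $x\perp y$ for $x\vee y=1$. Then $x\perp y$ implies $xy=yx=x\wedge y$, and $x\perp y$, $x\perp z$ imply $x\perp yz$.

A \emph{filter} is a nonempty up-set closed under products. It is \emph{normal} if it is closed under the conjugations $x\mapsto z\ld xz$ and $x\mapsto zx\rd z$. Normal filters correspond to congruences. A proper filter $P$ is \emph{prime} if $x\vee y\in P$ implies $x\in P$ or $y\in P$. In a pseudo BL-algebra every element other than $1$ is omitted by a prime filter, and both negations interchange $\wedge$ and $\vee$ \cite{DGI}. The cancellative integral residuated lattices satisfying the divisibility law above are exactly the negative cones of $\ell$-groups \cite{BCGJT}.

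Let $G$ be an $\ell$-group with identity $e$, and let $\lambda,\rho\colon J\to I$ be injections. The \emph{kite} $K^{\lambda,\rho}_{I,J}(G)$ of \cite{DK} is the pseudo BL-algebra obtained by placing $(G^-)^I$ above $(G^+)^J$. Multiplication is coordinatewise on the top part, and for $a$ in the top and $f,g$ in the bottom
$$(af)_j=a_{\lambda(j)}f_j\vee e,\qquad (fa)_j=f_ja_{\rho(j)}\vee e,\qquad fg=0.$$
The superscript $0,1$ stands for $\lambda(j)=j$, $\rho(j)=j+1$, and $1,0$ for the opposite choice. Reversing the indices gives $K^{0,1}_{n+1,n}(G)\cong K^{1,0}_{n+1,n}(G)$.

We put $\mathbf Z_n=K^{0,1}_{n+1,n}(\Z)$ for $n\geq0$; thus $\mathbf Z_0$ is $\Z^-$ with a zero adjoined. The finitely supported elements of $K^{0,1}_{\omega,\omega}(\Z)$ and $K^{1,0}_{\omega,\omega}(\Z)$ form subalgebras $\mathbf Z_\omega^{0,1}$ and $\mathbf Z_\omega^{1,0}$. Finally, $\mathbf G_3$ is the three-element G\"odel chain, $\mathbf L_p$ is the MV-chain with $p+1$ elements, and $\mathbf C=K^{id,id}_{1,1}(\Z)$ is the Chang chain.

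\section{Dense elements}

In a bounded GBL-algebra $\A$ put
\begin{gather*}
L=\{x\colon \ln x=0\},\qquad R=\{x\colon\rn x=0\},\qquad D=L\cap R,\\
\sigma x=\rn\rn x,\qquad \tau x=\ln\ln x,\qquad l(x)=(\rn\ln x)\ld x,\qquad r(x)=x\rd(\ln\rn x).
\end{gather*}
The sets $L$, $R$, $D$ are filters, and $x\in L$ iff $\tau x=1$. The elements of $D$ are called \emph{dense}. Some of the arithmetic below is folklore; we include the proofs.

\begin{lemma}\label{gbl}
In every bounded GBL-algebra:
\begin{enumerate}
\item If $w\ld y=y\leq w$, then $wy=y$ and $w\in L$.
\item $l(x)\cdot\ln x=\ln x$ and $l(x)\in L$.
\item $x\ld y\vee y\ld x$ is a dense idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $wy=w\wedge y=y$. Since $\ln w\leq w\ld y=y$, also $\ln w=w\cdot\ln w=0$.

(2) Let $d=\rn\ln x$. Then $x=d\,l(x)$ and $\ln d=\ln x$. So $l(x)\ld\ln x=\ln x=d\ld 0\leq l(x)$, and (1) applies.

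(3) Put $s=x\vee y$, $p=x\ld y=s\ld y$, $q=y\ld x=s\ld x$ and $j=p\vee q$. Then $p\ld q=(sp)\ld x=q$, so $j\ld q=q\leq j$. By (1), $jq=q$ and $j\in L$. Likewise $jp=p$, so $j^2=j$. Being central, $j$ is also in $R$.
\end{proof}

\begin{lemma}\label{bl}
In every pseudo BL-algebra:
\begin{enumerate}
\item $\rn(y\rd x)=\sigma x\cdot\rn y$ and $\ln(x\ld y)=\ln y\cdot\tau x$. The maps $\sigma$ and $\tau$ preserve $\cdot,\wedge,\vee,0,1$.
\item If $\rn y\leq w$ and $y\wedge\ln w=0$, then $w\in L$. If $\rn y\leq w$ and $wy=y$, then $w\in D$.
\item If $c\in L$ and $d=\rn z$, then $d\perp d\ld c$ and $(c\vee d)d=d$. Moreover, $(\rn c)^2=0$.
\item Let $d=\rn\ln x$, $v=d\ld l(x)$ and $w=d\vee l(x)$. Then $v\in L$, $v\perp d$, $w\in D$, $x=dvw$, and $\rn x=\rn d\vee\rn v$.
\item If $x^2=0$, then $\rn\ln x=x=\ln\rn x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $h=\rn(y\rd x)$ and $m=\rn x\vee\rn y$. Then $m=\rn((y\rd x)x)=(\rn x)\rd(y\rd x)$. Since $\rn x\leq y\rd x$, we get $m(y\rd x)=\rn x$, and so $\sigma x=h\rd m$. As $h\leq\rn y\leq m$, it follows that $h=\sigma x\cdot m=\sigma x\cdot\rn y$. In particular $\sigma(xy)=\rn((\rn y)\rd x)=\sigma x\cdot\sigma y$. The rest follows from the De Morgan laws and mirror symmetry.

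(2) Let $h=\ln w$. From $h\leq\ln\rn y$ we get $\rn y\leq\rn h$. So $y\wedge h=0$ gives $1=\rn y\vee\rn h=\rn h$, that is, $h=0$. Now assume $wy=y$. Then $y\wedge h=w(y\wedge h)=0$, so $w\in L$. Also $(\rn y)\rd w=\rn y\leq w$, so $w\in R$ by the mirror image of Lemma~\ref{gbl}(1).

(3) We have $c\ld d=(c\ld0)\rd z=d$, so $d\perp d\ld c$ by prelinearity. The same computation for $c\vee d\in L$ gives $(c\vee d)d=d$. Now take $d=\rn c$ and $v=d\ld c\in L$. Then $vdd=ddv\leq dc=0$, so $d^2=0$.

(4) Clearly $v\in L$, and $v\perp d$ by (3). Hence $v\perp w$, and $l(x)=w(w\ld l(x))=wv=vw$. So $x=dvw$. Put $y=d\vee\ln x$. By (3) and Lemma~\ref{gbl}(2), $wy=y$. Also $\rn y\leq d\leq w$, so $w\in D$ by (2). Finally $\rn x=\rn(dv)=\rn(d\wedge v)=\rn d\vee\rn v$.

(5) Use the notation of (4). Since $x\leq\ln x=\ln d$, we have $ddvw=0$. Thus $vdd=ddv=0$, and so $d^2=0$. Now $d\leq\ln d\leq v$ and $d\perp v$ give $v=1$. Further, $(\ln d)\rd w=d\ld(\rn w)=\ln d\leq w$, so $\ln d\cdot w=\ln d$. As $d\leq\ln d$, we obtain $x=dw=d$. The other equality is the mirror image.
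\end{proof}

Let $\mathsf E$ be the class of bounded GBL-algebras with $D=\{1\}$. The element $l(x)\vee r(x)$ is always dense, and it equals $x$ when $x$ is dense. So $\mathsf E$ is the variety defined by $l(x)\vee r(x)=1$. By Lemma~\ref{gbl}(3) it consists of pseudo BL-algebras. By Lemma~\ref{gbl}(2), a member of $\mathsf E$ is a pseudo MV-algebra iff $L=R=\{1\}$.

\begin{theorem}\label{dense}
In every bounded GBL-algebra $\A$ the filter $D$ is normal, and $\A/D\in\mathsf E$. Moreover, $\A$ is good if and only if $\A/D$ is a pseudo MV-algebra.
\end{theorem}

\begin{proof}
Suppose $F\subseteq D$ is a normal filter and $x/F$ is dense. Then $\ln\ln x\in F$, so $\ln x\leq\rn\ln\ln x=0$, and similarly $\rn x=0$. Thus $D$ is the preimage of the set of dense elements of $\A/F$. Take for $F$ the up-set generated by the dense idempotents. It is a normal filter, and $\A/F$ is a pseudo BL-algebra by Lemma~\ref{gbl}(3). So in proving normality we may assume that $\A$ is a pseudo BL-algebra.

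Let $x\in D$, $z\in A$ and $y=zx$. Then $\rn y=\rn z$ and $\tau y=\tau z$. We claim that $\ln y=\ln z$. Lemma~\ref{bl}(4), applied to $\ln z$, gives
$$z\leq\rn\ln z=\rn d\vee\rn v,\quad\text{where } v\in L\text{ and } d=\rn\tau z=\rn\tau y\geq\ln y.$$
Let $g=z\wedge\rn v$. Then $\rn(g\wedge y)=\rn g\vee\rn z=\rn g$. Both $g$ and $g\wedge y$ have square $0$ by Lemma~\ref{bl}(3), so they are equal by Lemma~\ref{bl}(5). By distributivity $z\leq\rn d\vee y$. Therefore $z\cdot\ln y=0$, which proves the claim.

Now let $w=y\rd z$. Then $\rn w=\sigma z\cdot\rn z=0$. Also $wz=y$, so $z\ld\ln w=\ln y=\ln z$ and $z\wedge\ln w=0$. Since $\rn z\leq w$, Lemma~\ref{bl}(2) gives $w\in L$. So $w\in D$. With the mirror image, $D$ is normal, and $\A/D\in\mathsf E$ by the first paragraph.

In a good algebra $L=R$, because $x\in L$ iff $\rn\ln x=1$. So if $\A$ is good, then $\A/D\in\mathsf{psMV}$. Conversely, $\A/D\in\mathsf{psMV}$ implies $L=D=R$. With $d=\rn\ln x$ we then have $\rn x=\rn(d\,l(x))=\rn d$, whence $d\leq\ln\rn x$. The mirror image gives equality.
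\end{proof}

\section{Subdirectly irreducible algebras}

We now describe the subdirectly irreducible members of $\mathsf E$. The first step is to produce enough normal filters.

\begin{lemma}\label{E}
Let $\A\in\mathsf E$.
\begin{enumerate}
\item $\rn\ln x\perp l(x)$ and $x=\rn\ln x\wedge l(x)$. If $x$ is nilpotent, then $\rn\ln x=x=\ln\rn x$. If $c\in L$, then $c=\ln\rn c$.
\item $M=\{a\colon\tau^ka=1\text{ for some }k\}$ is a normal filter.
\item If $F$ is a normal filter, so is $F^\perp=\{x\colon x\perp a\text{ for all }a\in F\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is Lemma~\ref{bl}(4) with $w=1$. If $x^n=0$ and $d=\rn\ln x$, then $l(x)^nd^n=0$. So $d^n=0$, and $l(x)\perp d^n$ gives $l(x)=1$. Similarly $r(x)=1$. If $c\in L$, then $r(c)\geq c$ is dense, so $r(c)=1$.

(2) By Lemma~\ref{bl}(1), $M$ is a filter. Let $\tau^ka=1$ and $z\in A$. Since $\tau$ commutes with $\ln$,
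$$\tau^k\ln(z\ld az)=\tau^k(\ln(az)\cdot\tau z)=\ln\tau^kz\cdot\ln\ln\tau^kz=0.$$
So $\tau^{k+1}(z\ld az)=1$. For the other conjugate put $y=za$ and $g=z\cdot\ln y$. By (1), $y\rd z=\rn g\wedge(l(y)\rd z)$, and the second term lies in $L\subseteq M$. We have $\tau^kg=0$. Whenever $\tau h=0$, we have $\ln h\in L$ and $h\leq\rn\ln h$, so $h^2=0$ by Lemma~\ref{bl}(3). By induction $g^{2^k}=0$. Hence $\ln\rn g=g$, and $\tau^{k+1}(\rn g)=\tau^k\ln g=1$.

(3) Clearly $F^\perp$ is a filter. Let $x\in F^\perp$, $a\in F$ and $w=(z\ld xz)\vee a$. Then $zw=xz\vee za=(x\vee za\rd z)z=z$ and $\ln z\leq w$. The mirror image of Lemma~\ref{bl}(2) gives $w=1$. The other conjugate is symmetric.
\end{proof}

\subsection{Perfect algebras}
Following \cite{BK}, we call $\A$ \emph{perfect} if it has a homomorphism onto the two-element algebra such that the preimage $N$ of $0$ lies below the preimage $Q$ of $1$. Then $fg=0$ for all $f,g\in N$, since $g\leq\ln f$. In particular $Q=\{x\colon x^2\neq0\}$. The next lemma extends to $\mathsf E$ the description of perfect pseudo MV-algebras in \cite{BK}.

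\begin{lemma}\label{triple}
Let $\A,\A'\in\mathsf E$ be perfect.
\begin{enumerate}
\item $Q$ is the negative cone of an $\ell$-group $H$, and $\sigma,\tau$ induce endomorphisms of $H$. We have
$$H=\ker\tau\times\sigma H=\ker\sigma\times\tau H,\qquad \ker\sigma\cap\ker\tau=\{e\},$$
and $\sigma\colon\tau H\to\sigma H$ is an isomorphism with inverse $\tau$. We write $T(\A)$ for the algebra $(H,\sigma,\tau)$.
\item Every homomorphism $T(\A)\to T(\A')$ induces a homomorphism $\A\to\A'$, which is injective or surjective if the given one is. If $T(\A')\in\V(T(\A))$, then $\A'\in\V(\A)$.
\item The proper normal filters of $\A$ are the negative cones of the $\ell$-ideals of $H$ invariant under $\sigma$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w,y\in Q$ and $wy=y$, then $w=1$ by Lemma~\ref{bl}(2). Suppose $ab=a'b$ in $Q$. Then $w=a\rd(a\vee a')$ and $y=(a\vee a')b$ satisfy $wy=y$, so $a'\leq a$. By symmetry $a=a'$. With the mirror image, $Q$ is cancellative, so $Q=H^-$. The lattice and monoid endomorphisms $\sigma,\tau$ of $Q$ extend to its group of fractions $H$.

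For $a\in Q$ the element $\ln a$ is nilpotent, so $\sigma\tau a=\rn(\rn\ln\ln a)=\rn\ln a$. Hence $a=\sigma\tau a\cdot l(a)$, and $\tau\sigma\tau=\tau$ on $H$. If $c\in L$ and $d\in\sigma Q$, then $(c\vee d)d=d$, so $c\perp d$. Since $L$ is the negative cone of $\ker\tau$, we get $H=\ker\tau\times\sigma H$. The mirror images and $D=\{1\}$ give the rest.

(2) The map $f\mapsto f^*=\rn f$ is an order-reversing bijection $N\to\sigma Q$ with inverse $\ln$, and $\ln f=\tau f^*$. For $a\in Q$ and $f,g\in N$ we have $fg=0$, $f\ld a=a\rd f=1$, and
\begin{align*}
(af)^*&=f^*\rd a, & (f\rd a)^*&=\sigma a\cdot f^*, & f\ld g&=\tau(f^*\rd g^*),\\
(fa)^*&=\sigma(a\ld\tau f^*), & (a\ld f)^*&=\sigma\tau(f^*a), & g\rd f&=\sigma(\tau g^*\ld\tau f^*).
\end{align*}
Indeed, $(fa)^*=\sigma\ln(fa)$, $a\ld f=\ln(f^*a)$ and $f\ld g=\ln(g^*f)=\tau((g^*f)^*)$; the remaining formulas are immediate from Lemma~\ref{bl}(1) and mirror symmetry. So a homomorphism $\varphi$ extends by $\varphi(f)^*=\varphi(f^*)$. The formulas also show that a subalgebra $S$ of $T(\A)$ comes from the subalgebra $S^-\cup\{f\in N\colon f^*\in S\}$ of $\A$. Finally, the power $T(\A)^X$ comes from the subalgebra $Q^X\cup N^X$ of $\A^X$.

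(3) A proper normal filter lies in $Q$, and as a congruence class it is closed under $\sigma$ and $\tau$. Conversely, let $I$ be an invariant $\ell$-ideal, $a\in I^-$ and $f\in N$. Then $f^*\rd(f^*\rd a)\in I$, so $f\ld af=\tau(f^*\rd(f^*\rd a))\in I$. Symmetrically $fa\rd f\in I$. Conjugation by elements of $Q$ is group conjugation.
\end{proof}

\begin{lemma}\label{perfect}
Let $\A\in\mathsf E$ be subdirectly irreducible, with $L\neq\{1\}$.
\begin{enumerate}
\item If $\tau^kx\in L^\perp$ for all $k\geq0$, then $x=1$.
\item $\A$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal filters $M\supseteq L$ and $M^\perp$ meet trivially, so $M^\perp=\{1\}$. Suppose $y=x\vee a\neq1$ for some $a\in M$. Take the greatest $k$ with $\tau^ky\neq1$. Then $\tau^ky\in L$, so $\tau^ky=\tau^kx\vee\tau^ky=1$, a contradiction. Thus $x\in M^\perp$.

(2) Let $P$ be a prime filter with $L\not\subseteq P$, and put $Q_P=\{x\colon\rn\ln x\in P\}\supseteq P$. By Lemma~\ref{bl}(4), $\rn\ln x=\sigma\tau x\vee\rn v$ for some $v\in L$. Here $\rn v\notin P$, because its square is $0$. So $Q_P=(\sigma\tau)^{-1}(P)$ is a prime filter. We make three observations.

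(a) \emph{If $x\notin Q_P$, then $\rn x\in P$.} Take $c\in L\setminus P$ and put $w=c\vee\rn\ln x\notin P$. Lemma~\ref{bl}(3) gives $wx=x$. So $w\vee\rn x=1$ by Lemma~\ref{bl}(2), and $\rn x\in P$.

(b) \emph{Exactly one of $x$, $\ln x$ lies in $Q_P$.} Their product is $0$. If $\ln x\notin Q_P$, then $x\in Q_P$ by (a).

(c) \emph{If $x\notin Q_P$, then $\ln(x^2)\in P$.} By (b) and Lemma~\ref{E}(1), $\ln x=p\wedge c$ with $p\in P$ and $c\in L$. Let $d=\rn\ln x\notin P$. Then $d\ld c\in P$ by Lemma~\ref{bl}(3), and $\ln(x^2)=x\ld\ln x\geq p\wedge d\ld c$.

For $x\in A$ put $b=\ln(x^2)$, $b'=\ln((\ln x)^2)$ and
$$t(x)=(b\vee b')\wedge\ln\bigl((b\wedge b')^2\bigr).$$
By (b) and (c), one of $b,b'$ is in $P$ and the other is outside $Q_P$. By (c) again, $t(x)\in P$. This holds for every such $P$, so $t(x)\in L^\perp$. Since $\tau t(x)=t(\tau x)$, part (1) yields $t(x)=1$. Hence $b^2\vee b'^2=1$ and $b^2\wedge b'^2=(b\wedge b')^2=0$. So $b^2$ and $b'^2$ are idempotents generating normal filters with trivial intersection, and one of them is $1$. We have shown that $x^2=0$ or $(\ln x)^2=0$.

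Fix one $P$, and put $Q=Q_P$ and $N=A\setminus Q$. By (b), all elements of $N$ have square $0$. Since $N$ is closed under joins, $fg=0$ for $f,g\in N$. Let $f\in N$ and $a\in Q$. Both $\ln a$ and $\rn l(a)$ lie in $N$, so $f\leq\rn\ln a$ and $f\leq\ln\rn l(a)=l(a)$. Hence $f\leq a$. By (a) and (b) both negations map $N$ into $Q$, so the characteristic function of $Q$ is a homomorphism.
\end{proof}

\subsection{Classification}
What remains is to recognize $\sigma$ and $\tau$ as shifts. The argument resembles the Wold decomposition of an isometry.

\begin{theorem}\label{structure}
Let $\A\in\mathsf E$ be subdirectly irreducible and not a pseudo MV-algebra. Then there is a subdirectly irreducible $\ell$-group $G$ such that $\A$ is isomorphic to one of:
\begin{enumerate}
\item $K^{0,1}_{n+1,n}(G)$, with $n\geq1$;
\item a subalgebra of $K^{0,1}_{\omega,\omega}(G)$ or of $K^{1,0}_{\omega,\omega}(G)$ containing all finitely supported elements.
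\end{enumerate}
\end{theorem}

\begin{proof}
By mirror symmetry assume $L\neq\{1\}$. Then $\A$ is perfect. Let $T(\A)=(H,\sigma,\tau)$, $G=\ker\tau$ and $G'=\ker\sigma$. Let $\pi_0\colon H\to G$ be the projection with kernel $\sigma H$, and put $\pi_k=\pi_0\tau^k$. By Lemma~\ref{perfect}(1), $\pi=(\pi_k)_{k\in\omega}$ embeds $H$ into $G^\omega$. We have
\begin{equation}\label{shift}
\pi_k\tau=\pi_{k+1},\qquad\pi_0\sigma=e,\qquad\pi_{k+1}\sigma=\pi_k\tau\sigma.
\end{equation}
Also $a\leq\ln\rn a=\tau\sigma a$ for $a\in H^-$. So for each $\ell$-ideal $I$ of $G$, the $\ell$-ideal $\pi^{-1}(I^\omega)$ is invariant, and it contains $I$. By Lemma~\ref{triple}(3), $G$ is subdirectly irreducible, hence directly indecomposable.

An indecomposable direct factor $F$ of $H$ lies in $G'$ or in $\tau H$. In the latter case $\sigma F$ is a direct factor isomorphic to $F$, and $\tau\sigma$ is the identity on $F$. Starting from $G\not\subseteq G'$, we find $n$ with $1\leq n\leq\omega$ such that $\sigma^kG\subseteq\tau H$ for all $k<n$, and $\sigma^nG\subseteq G'$ if $n$ is finite. For finite $k\leq n$ and $c\in G$, the sequence $\pi(\sigma^kc)$ has $c$ in position $k$ and $e$ elsewhere.

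For $k<n$ the subgroups $G'$ and $\sigma^kG$ are disjoint and $\pi_k(\sigma^kG)=G$, so $\pi_k$ is trivial on $G'$. As $\tau\sigma$ is the projection with kernel $G'$, \eqref{shift} gives $\pi_{k+1}\sigma=\pi_k$. If $n$ is finite, then $\tau H$ is disjoint from $\sigma^nG$. So $\pi_{n+1}=\pi_n\tau$ is trivial, and so are all later $\pi_k$.

Thus $\pi$ identifies $H$ with $G^{n+1}$, or with a subgroup of $G^\omega$ containing the finitely supported sequences. It turns $\tau$ into the left shift and $\sigma$ into the right shift, vacated positions being filled with $e$. These are exactly the maps $\tau$ and $\sigma$ of the kites $K^{1,0}_{n+1,n}(G)$ and $K^{1,0}_{\omega,\omega}(G)$, which are perfect members of $\mathsf E$. Lemma~\ref{triple}(2) finishes the proof.
\end{proof}

\begin{cor}
For every bounded GBL-algebra $\A$, the algebra $\A/D$ is a subdirect product of pseudo MV-algebras and subalgebras of kites.
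\end{cor}

\section{Covers outside pseudo MV-algebras}

We first deal with algebras outside $\mathsf E$.

\begin{lemma}\label{has-dense}
If $\A$ has a dense element $x\neq1$, then $\V(\A)$ contains $\mathbf G_3$ or $\mathbf Z_0$.
\end{lemma}

\begin{proof}
If some power of $x$ is idempotent, it generates $\mathbf G_3$. Otherwise each $b_n=x^n\ld x^{2n+1}\rd x^n$ satisfies $x\leq b_n<1$. Let $k\leq n$ and write $x^n=yb_n^k$. If $b_n^kz\leq b_n^{k+1}$, then
$$x^nzx^n\leq yb_n^{k+1}x^n=x^nb_nx^n\leq x^{2n+1},$$
so $z\leq b_n$. The mirror image holds too. Hence an ultrapower of $\A$ has a dense element $b\neq1$ with $b^k\ld b^{k+1}=b=b^{k+1}\rd b^k$ for all $k$. Its powers are distinct.

We show $b^k\ld b^{k+m}=b^m$ by induction on $m$. The element $z=b^k\ld b^{k+m+1}$ is below $b$, so $z=b(b\ld z)=b(b^{k+1}\ld b^{k+1+m})=b^{m+1}$. The same holds for $\rd$. So $0$ and the powers of $b$ form a copy of $\mathbf Z_0$.
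\end{proof}

\begin{theorem}\label{omit}
Let $\mathcal V$ be a variety of bounded GBL-algebras.
\begin{enumerate}
\item All members of $\mathcal V$ are good iff $\mathcal V$ omits $\mathbf Z^{0,1}_\omega$, $\mathbf Z^{1,0}_\omega$ and all $\mathbf Z_n$ with $n\geq1$.
\item $\mathcal V\subseteq\mathsf{psMV}$ iff $\mathcal V$ omits these algebras as well as $\mathbf Z_0$ and $\mathbf G_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebras in (1) have $L\neq R$, so they are not good. If $\A\in\mathcal V$ is not good, then by Theorem~\ref{dense} some subdirectly irreducible quotient of $\A/D$ falls under Theorem~\ref{structure}. A copy of $\Z$ in $G$ then gives a subalgebra from the list. For (2), the algebras $\mathbf Z_0$ and $\mathbf G_3$ are not in $\mathsf E$. If they are omitted, then $\mathcal V\subseteq\mathsf E$ by Lemma~\ref{has-dense}, and the good members of $\mathsf E$ are the pseudo MV-algebras.
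\end{proof}

The two infinite-dimensional algebras do not generate covers, for the following reason.

\begin{lemma}\label{tent}
Let $H$ be the $\ell$-group of finitely supported integer sequences indexed by $\omega$ or by $\Z$, and let $\sigma,\tau$ be the two shifts. Then $(\Z,id,id)\in\V(H,\sigma,\tau)$.
\end{lemma}

\begin{proof}
The families $(h_m)\in H^\omega$ with $\sup_{m,i}|h_m(i)|<\infty$ form an invariant $\ell$-ideal. Let $a_m(i)=\max(0,m-|i-m|)$. A shift changes each entry of $a_m$ by at most $1$. So the class of $(a_m)$ in the quotient is strictly positive and is fixed by $\sigma$ and $\tau$.
\end{proof}

\begin{theorem}\label{outside}
The covers not contained in $\mathsf{psMV}$ are exactly $\V(\mathbf G_3)$ and the varieties $\V(\mathbf Z_n)$ with $n\geq0$.
\end{theorem}

\begin{proof}
These are distinct covers. For $\mathbf G_3$ and $\mathbf Z_0$ this is classical, and for $n\geq1$ it is \cite[Theorem 7.2]{DK}. Conversely, a cover not contained in $\mathsf{psMV}$ contains one of the algebras of Theorem~\ref{omit}(2), and so is generated by it. By Lemmas~\ref{tent} and~\ref{triple}(2), the non-Boolean variety $\V(\mathbf C)$ lies in $\V(\mathbf Z^{0,1}_\omega)$ and in $\V(\mathbf Z^{1,0}_\omega)$. Both inclusions are strict, so these two varieties are not covers.
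\end{proof}

\section{Twisted kites}

By a \emph{pair} we mean an $\ell$-group with an automorphism, $(H,\alpha)$, with both $\alpha$ and $\alpha^{-1}$ in the signature. A pair is \emph{linear} if $H$ is nontrivial and totally ordered. For an element $u\geq e$ of an $\ell$-group $G$, let $\Gamma(G,u)$ be the pseudo MV-algebra on $[u^{-1},e]$ with product $xy\vee u^{-1}$. Every pseudo MV-algebra has this form with $u$ a strong unit \cite{Dvu}.

Given a pair, extend $H$ lexicographically by an infinite cyclic group $\langle u\rangle$ with $u>H$ and $u^{-1}hu=\alpha h$. Put $K(H,\alpha)=\Gamma(H\rtimes\langle u\rangle,u)$. This algebra is perfect, with $T(K(H,\alpha))=(H,\alpha,\alpha^{-1})$. Every perfect pseudo MV-algebra arises in this way (\cite{BK}, or Lemma~\ref{triple}).

The next lemma is essentially the theorem of Darnel and Holland \cite{DH2} that noncommutative covers are top Boolean. We prove it in the form we need.

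\begin{lemma}\label{reduction}
Every non-Boolean variety $\mathcal V\subseteq\mathsf{psMV}$ contains a non-Boolean MV-algebra, or some $K(H,\alpha)$ with $H$ nontrivial.
\end{lemma}

\begin{proof}
Let $\Gamma(G,u)\in\mathcal V$ be non-Boolean, with $u$ a strong unit. Identities of $\Gamma(G,u)$ translate into identities of the $\ell$-group with constant $(G,u)$. So it suffices to find, in some member of $\V(G,u)$, a nontrivial $\ell$-subgroup $S<u$ normalized by $u$. Then $S^-\cup S^+u^{-1}$ is a non-Boolean perfect subalgebra of the interval.

\emph{Case 1.} All maximal convex $\ell$-subgroups $U$ of $G$ are normal. By H\"older's theorem each $G/U$ is Abelian, so we may assume that the corresponding MV-algebras are Boolean. Then the intersection $S$ of all these $U$ is nontrivial. For $s\in S$, the element $us^{-1}\vee e$ lies in no $U$, so it is a strong unit. It is disjoint from $su^{-1}\vee e$, whence $s<u$.

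\emph{Case 2.} Some maximal $U$ is not normal. Let $G$ act on the chain $\Omega$ of right cosets of $U$, and let $o$ be the point $U$. All stabilizers $G_\xi$ are maximal convex $\ell$-subgroups, hence prime. Since $[e,u]$ generates $G$, there is $\xi\in(o,ou]$ with $G_\xi\neq G_o$. Take $e<h\in G_o\setminus G_\xi$. The points $\xi h^{-n}$, $n\geq0$, lie in $(o,ou]$. Their stabilizers are distinct. Otherwise some $h^m$, $m>0$, normalizes $G_\xi$, and the setwise stabilizer of the convex hull of $\xi\langle h^m\rangle$ is a convex $\ell$-subgroup strictly containing $G_\xi$. It is proper, since the hull omits $o$, and this contradicts maximality.

So for each $m$ some point of $(o,ou]$ has a stabilizer containing none of the $G_{ou^i}$ with $|i|\leq m$. Being prime, it does not contain their intersection. Hence, in an ultrapower of the action, the pointwise stabilizer of $o\langle u\rangle$ moves a point of the convex hull $\Delta$ of $o\langle u\rangle$. Restrict the setwise stabilizer of $\Delta$ to $\Delta$, and let $S$ be the image of that pointwise stabilizer. It is nontrivial and normalized by $u$. It preserves each interval $[ou^i,ou^{i+1})$, so $S<u$.
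\end{proof}

\begin{lemma}\label{transfer}
We have $K(H',\alpha')\in\V(K(H,\alpha))$ iff $(H',\alpha')\in\V(H,\alpha)$. The variety $\V(K(H,\alpha))$ is a cover iff $\V(H,\alpha)$ is a minimal nontrivial variety of pairs.
\end{lemma}

\begin{proof}
Ultrapowers, subalgebras and nontrivial quotients of a perfect algebra are perfect, and they induce the same constructions on pairs. So by J\'onsson's Lemma every subdirectly irreducible member of $\V(K(H,\alpha))$ comes from a pair in $\V(H,\alpha)$. By Lemma~\ref{triple}(3), subdirectly irreducible pairs give subdirectly irreducible algebras. Decomposing $(H',\alpha')$ subdirectly now gives one implication, and Lemma~\ref{triple}(2) gives the other. The second assertion follows, since every non-Boolean subvariety has a non-Boolean subdirectly irreducible member.
\end{proof}

\begin{definition}
For a pair $(H,\beta)$ and $k\geq1$, let $\Ind_k(H,\beta)=(H^k,\alpha)$, where
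$$\alpha(h_0,\dots,h_{k-1})=(h_1,\dots,h_{k-1},\beta h_0).$$
The \emph{twisted kite} $K_k(H,\beta)$ is $K(\Ind_k(H,\beta))$.
\end{definition}

For $\beta=id$ this is the cyclic $k$-dimensional kite of \cite{DK}. For a variety $\W$ of pairs, let $\W^{1/k}$ be the variety of all $(G,\alpha)$ with $(G,\alpha^k)\in\W$. We have
\begin{equation}\label{root}
\V(\Ind_k(H,\beta))=\V(H,\beta)^{1/k}.
\end{equation}
Indeed, $\alpha^k$ acts on $H^k$ as $\beta$ in every coordinate. Conversely, $\Ind_k$ preserves products, subalgebras and quotients, and $g\mapsto(g,\alpha g,\dots,\alpha^{k-1}g)$ embeds $(G,\alpha)$ into $\Ind_k(G,\alpha^k)$.

\begin{lemma}\label{contains}
Every nontrivial variety of pairs contains $\Ind_k(H,\beta)$ for some $k\geq 1$ and some linear pair $(H,\beta)$.
\end{lemma}

\begin{proof}
Let $(G,\alpha)$ be a nontrivial member. The automorphism $\alpha$ permutes the minimal prime subgroups of $G$.

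\emph{Case 1.} The orbits are not of bounded finite size. For each $m$ choose a minimal prime $P$ such that $P,\alpha P,\dots,\alpha^mP$ are distinct. These primes are incomparable, so there are pairwise disjoint positive elements $b_i\notin\alpha^iP$. Then $a=\bigwedge_{i\leq m}\alpha^{-i}b_i$ is not in $P$, and $a,\alpha a,\dots,\alpha^ma$ are pairwise disjoint. So an ultrapower has an element $a>e$ whose images under the powers of $\alpha$ are all pairwise disjoint. By Lemma~\ref{tent}, the variety contains $(\Z,id)=\Ind_1(\Z,id)$.

\emph{Case 2.} Some $\alpha^m$, $m\geq1$, fixes every minimal prime. The normalizer of a prime $P$ is an $\ell$-subgroup, since $g\vee e\in Pg\cup P$. So the intersection $S$ of the normalizers of all minimal primes is an $\ell$-subgroup, and $\alpha S=S$. For a minimal prime $P$ and $g\in G$ we have
$$(\alpha^mg)^{-1}P(\alpha^mg)=\alpha^m(g^{-1}Pg)=g^{-1}Pg.$$
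Hence $(\alpha^mg)g^{-1}\in S$. If $S$ is trivial, then $\alpha^m=id$, and the join of the orbit of any $a>e$ generates $(\Z,id)$.

Otherwise choose a minimal prime $P\not\supseteq S$. Then $P_0=P\cap S$ is a prime $\ell$-ideal of $S$. Its orbit $P_0,\dots,P_{k-1}$ under $\alpha$ is finite, hence an antichain. Factor $S$ by $\bigcap_iP_i$, and let $H$ be the image of $\bigcap_{i\neq0}P_i$ (of $S$, if $k=1$). It is nontrivial because $P_0$ is prime, and totally ordered because it embeds into $S/P_0$. The $\ell$-ideals $H,\alpha H,\dots,\alpha^{k-1}H$ intersect pairwise trivially, so they generate a copy of $\Ind_k(H,\alpha^k)$.
\end{proof}

Say that a variety $\W$ of pairs \emph{has a $p$-th root} if $(C,\gamma^p)\in\W$ for some linear pair $(C,\gamma)$. Call $k\geq1$ \emph{admissible} for $\W$ if $\W$ has no $p$-th root for any prime $p$ dividing $k$.

\begin{theorem}\label{minimal}
The minimal varieties of pairs are exactly the varieties $\W^{1/k}$, where $\W$ is a minimal variety generated by a linear pair and $k$ is admissible for $\W$. Both $\W$ and $k$ are determined by $\W^{1/k}$. For $k>1$ this variety contains no linear pair.
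\end{theorem}

\begin{proof}
Let $\mathcal U$ be minimal. Take $\Ind_k(H,\beta)\in\mathcal U$ as in Lemma~\ref{contains}, with $k$ least, and put $\W=\V(H,\beta)$. By \eqref{root}, $\mathcal U=\W^{1/k}$. If $\W_0\subseteq\W$ is nontrivial, then $\W_0^{1/k}$ is a nontrivial subvariety of $\mathcal U$. So it contains $\Ind_k(H,\beta)$, and $(H,\beta)\in\W_0$. Thus $\W$ is minimal. If $(C,\gamma)$ witnessed a $p$-th root with $p\mid k$, then $\Ind_{k/p}(C,\gamma)$ would lie in $\mathcal U$, against the choice of $k$.

Conversely, let $\W$ and $k$ be as stated. Suppose $\Ind_j(C,\gamma)=(C^j,\alpha)$ lies in $\W^{1/k}$, with $(C,\gamma)$ linear. Every linear pair $(H,\beta)$, and hence $\W$, satisfies
$$(x\vee e)\wedge\beta(x^{-1}\vee e)=e.$$
This identity fails in $(C^j,\alpha^k)$ if $\alpha^k$ moves a coordinate. So $j\mid k$ and $(C,\gamma^{k/j})\in\W$. Admissibility forces $j=k$, and then $\V(C,\gamma)=\W$ by minimality. This proves the last two assertions. By Lemma~\ref{contains} and \eqref{root}, it also shows that $\W^{1/k}$ is minimal.
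\end{proof}

\section{Examples of twisted kites}

It is not yet clear that any $k>1$ is ever admissible. We now build varieties with no roots at all. The use of signs of commutators to separate varieties of ordered groups goes back to constructions such as that of Holland and Medvedev \cite{HM}.

Consider the formal sums $x=\sum_{r>0}a_rX_r$, with real indices and coefficients, having finitely many nonzero terms below each bound. They form a Lie algebra under $[X_r,X_s]=(s-r)X_{r+s}$. The Campbell--Hausdorff series converges formally and turns it into a group $H$. For $x\neq e$ let $v(x)$ be the least index occurring in $x$, and let $c(x)$ be its coefficient. Conjugation preserves leading terms. If $r=v(x)$ and $s=v(y)$ differ, the group commutator $(x,y)=x^{-1}y^{-1}xy$ has leading term $(s-r)c(x)c(y)X_{r+s}$.

Fix a real $\theta>1$. Put $\varepsilon(r)=-1$ if the fractional part of $\log_\theta r$ lies in $(0,\frac12)$, and $\varepsilon(r)=1$ otherwise. Declaring $x>e$ when $\varepsilon(v(x))c(x)>0$ makes $H$ a totally ordered group $H_\theta$. The Lie automorphism $\beta X_r=\theta^{-1}X_{\theta r}$ preserves this order. Let $\mathcal H_\theta=\V(H_\theta,\beta)$.

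\begin{lemma}\label{noroots}
The variety $\mathcal H_\theta$ has no $p$-th root for any $p\geq2$. If $\theta\neq\theta'$, then $\mathcal H_\theta$ and $\mathcal H_{\theta'}$ have no linear pair in common.
\end{lemma}

\begin{proof}
Let $(C,\beta)\in\mathcal H_\theta$ be linear. It is finitely subdirectly irreducible, so by J\'onsson's Lemma $C=S/I$ for a subalgebra $S$ of an ultrapower of $(H_\theta,\beta)$. On $S\setminus\{e\}$ the map $v$ takes positive hyperreal values; we extend $\varepsilon$ to the hyperreals as well. If $x\in S\setminus I$ and $e\neq y\in I$, then $v(x)<v(y)$, for otherwise $|x|<|\beta^{-1}y|\in I$. So leading terms are well defined on $C\setminus\{e\}$. For $x,y\in C\setminus\{e\}$, with $r=v(x)$ and $s=v(y)$, we have:
\begin{itemize}
\item[(i)] $v(\beta x)=\theta r$, and $r<s$ implies $|x|>|y|$;
\item[(ii)] if $r<s$, then $(x,y)\neq e$ and $v((x,y))=r+s$;
\item[(iii)] if $r<s$ and $x,y>e$, the sign of $(x,y)$ is $\delta(r,s)=\varepsilon(r)\varepsilon(s)\varepsilon(r+s)$.
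\end{itemize}
In (ii) the commutator stays outside $I$ because $r+s<v(\beta^jy)$ as soon as $\theta^j\geq2$.

Define terms by $w_0(x)=\beta x$ and $w_{n+1}(x)=(x,w_n(x))$. Then
\begin{equation}\label{mult}
v(\beta^jw_n(x))=\theta^j(\theta+n)\,v(x)\qquad(j\in\Z,\ n\geq0),
\end{equation}
and the multipliers $\theta^j(\theta+n)$ are dense in $(0,\infty)$. If $\theta<\theta'$, choose $j,n$ with $\theta^j-\theta<n<\theta'^j-\theta'$. For $x\neq e$ we get $|\beta^jx|>|w_n(x)|$ in the linear members of $\mathcal H_\theta$, and the opposite inequality in those of $\mathcal H_{\theta'}$. This proves the second assertion.

Now suppose $\beta=\gamma^p$ for an order automorphism $\gamma$ of $C$. Then $\gamma$ commutes with all terms. Let $q$ be a multiplier. By (i) and \eqref{mult}, $v(y)<qv(x)$ implies $v(\gamma y)\leq qv(\gamma x)$, and the same holds with the inequalities reversed. So $v(y)/v(x)$ and $v(\gamma y)/v(\gamma x)$ have the same standard part in $[0,\infty]$. In particular the $p$ ratios $v(\gamma^{i+1}x)/v(\gamma^ix)$, $0\leq i<p$, have the same standard part. Their product is $\theta$. Hence $v(\gamma x)/v(x)$ has standard part $\mu=\theta^{1/p}$ for every $x\neq e$.

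Choose a real $s>0$ such that $\varepsilon$ is continuous at $s$ and at $\mu s$. Let $r=\theta^{-j-1/(2p)}$, with $j$ a large integer. Then $r<s$, the function $\delta$ equals $\varepsilon(r)=1$ on a neighbourhood of the point $(r,s)$, and it equals $\varepsilon(\mu r)=-1$ on a neighbourhood of $(\mu r,\mu s)$.

Take $x\neq e$ in $C$ and a hyperinteger $\nu$ with $1\leq\theta^\nu v(x)<\theta$. By \eqref{mult} there are $y,z>e$ with $\theta^\nu v(y)$ and $\theta^\nu v(z)$ within any prescribed positive real distance of $r$ and $s$. Since $\delta$ is invariant under scaling by $\theta^\nu$, (iii) gives $(y,z)>e$ and $(\gamma y,\gamma z)<e$. This is impossible, because $\gamma$ preserves order.
\end{proof}

\section{Covers of Boolean algebras}

We can now state the classification.

\begin{theorem}\label{main}
The covers of $\mathsf{BA}$ among varieties of bounded GBL-algebras are exactly the following, and all of them consist of pseudo BL-algebras:
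\begin{enumerate}
\item $\V(\mathbf G_3)$;
\item $\V(K^{0,1}_{n+1,n}(\Z))$, for $n\geq0$;
\item $\V(\mathbf L_p)$, for $p$ prime;
\item $\V(K_k(H,\beta))$, where $(H,\beta)$ is a linear pair generating a minimal variety $\W$, and $k$ is admissible for $\W$.
\end{enumerate}
In {\rm(4)}, the cover determines and is determined by $(\W,k)$, and it is generated by chains iff $k=1$. For every $k\geq1$ there are continuum many covers of type {\rm(4)} with that value of $k$.
\end{theorem}

\begin{proof}
Theorem~\ref{outside} gives the covers outside $\mathsf{psMV}$. By \cite{Kom}, the covers consisting of MV-algebras are those in (3) and $\V(\mathbf C)$, where $\mathbf C=K(\Z,id)$. By Lemma~\ref{reduction}, every other cover inside $\mathsf{psMV}$ is also generated by some $K(G,\alpha)$. Lemma~\ref{transfer}, Theorem~\ref{minimal} and \eqref{root} show that the covers so generated are exactly those in (4), and that $(\W,k)$ is a complete invariant. If such a cover is generated by chains, then its non-Boolean subdirectly irreducible members are perfect chains by J\'onsson's Lemma. So $\W^{1/k}$ contains a linear pair, and $k=1$. The converse is clear.

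For the last assertion, Zorn's Lemma and compactness give a minimal subvariety $\W_\theta$ of each $\mathcal H_\theta$. Its subdirectly irreducible members are linear by J\'onsson's Lemma. By Lemma~\ref{noroots}, the varieties $\W_\theta$ for $\theta>1$ are pairwise distinct, and every $k$ is admissible for each of them. There are at most continuum many varieties, since the signature is finite.
\end{proof}

\begin{cor}
Every cover of $\mathsf{BA}$ is generated by a chain, by a kite $K^{0,1}_{n+1,n}(\Z)$, or by a twisted kite over a totally ordered group. There are countably many covers outside $\mathsf{psMV}$, and continuum many non-representable covers inside it.
\end{cor}

\end{document}
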